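\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\nc}{\newcommand}
\nc{\cA}{\mathcal A}\nc{\cB}{\mathcal B}\nc{\cC}{\mathcal C}\nc{\cD}{\mathcal D}
\nc{\cE}{\mathcal E}\nc{\cG}{\mathcal G}\nc{\cH}{\mathcal H}\nc{\cK}{\mathcal K}
\nc{\cM}{\mathcal M}\nc{\cN}{\mathcal N}\nc{\cO}{\mathcal O}\nc{\cP}{\mathcal P}
\nc{\cQ}{\mathcal Q}\nc{\cT}{\mathcal T}\nc{\cX}{\mathcal X}\nc{\cY}{\mathcal Y}
\nc{\CC}{\mathbb C}\nc{\ZZ}{\mathbb Z}\nc{\PP}{\mathbb P}\nc{\FF}{\mathbb F}
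\nc{\KK}{\mathbb K}\nc{\Gm}{\mathbb G_{\mathrm m}}\nc{\bZ}{\mathbf Z}
\nc{\Db}{\mathbf D^{\mathrm b}}\nc{\Dp}{\mathbf D^{\mathrm{perf}}}
\nc{\Dsg}{\mathbf D^{\mathrm{sg}}}
\nc{\rK}{\mathrm K}\nc{\rG}{\mathrm G}\nc{\rH}{\mathrm H}
\nc{\sg}{\mathrm{sg}}\nc{\op}{\mathrm{op}}\nc{\id}{\mathrm{id}}
\nc{\cHom}{\mathcal H\mathit{om}}\nc{\lra}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fun}{Fun}\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Fib}{Fib}\DeclareMathOperator{\Gl}{Gl}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Pic}{Pic}

\title[Good reduction of derived categories]{A N\'eron--Ogg--Shafarevich criterion for derived categories of Tyurin degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F08, 14D06, 19E08}
\keywords{Absorption of singularities, good reduction, Tyurin degeneration, semiorthogonal decomposition, singularity category}

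\begin{document}

\begin{abstract}
Let a family of smooth projective varieties of any dimension degenerate to a transverse union $X_1\cup_Z X_2$. We prove that, after a base change, the derived categories of the smooth fibers are semiorthogonal components of a smooth and proper geometric family of categories if and only if the restriction map $\rK_0(X_1)\oplus\rK_0(X_2)\to\rK_0(Z)$ is universally surjective. The other components can be taken to be constant, and if $Z$ is of Tate type none are needed. The proof rests on a stable form of absorption of singularities, which requires no semiorthogonal decomposition of the varieties involved.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A family of abelian varieties over a punctured curve has a smooth limit as soon as its monodromy is trivial. For other varieties this criterion of N\'eron, Ogg and Shafarevich often fails, for instance for Calabi--Yau threefolds \cite{Wa,CvS}. A derived category has more possible limits than a variety, so one can ask for a criterion for the existence of a smooth and proper limit of the \emph{categories} $\Db(\cX_b)$ in a degeneration $\cX\to B$.

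Kuznetsov and Shinder \cite{KS} found a mechanism that produces such limits. If an admissible subcategory of $\Db(\cX)$ is supported on the central fiber and absorbs its singularities, then its orthogonal is smooth and proper over $B$. They construct such a subcategory for odd-dimensional nodal varieties whose blowup carries a suitable exceptional collection, and in \cite{KS2} they apply this to Fano threefolds. Even-dimensional nodes are treated in \cite{Ku}, and related results for surfaces with quotient singularities are in \cite{Ka,TU}. These constructions start from a semiorthogonal decomposition of the variety or of an exceptional divisor, and most varieties have none. Alexeev and Kuznetsov \cite{AK} overcame this difficulty for a curve degenerating to two components with one common point, by adding an exceptional object to the general fiber.

In this paper we give a necessary and sufficient condition for all degenerations to a transverse union of two smooth varieties, in any dimension.

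We work over $\CC$. Let $B=\Spec R$ be a smooth connected curve, let $t\in R$ generate the ideal of a point $o$, and set $U=B\setminus\{o\}$. A \emph{base change} is a nonconstant morphism $(B',o')\to(B,o)$ of such curves for which $o'$ is the only point over $o$. To allow weighted blowups we use orbifolds, in the sense fixed at the end of the introduction.

\begin{definition}\label{def:model}
The class of \emph{geometric} $B$-linear categories is the smallest class that contains $\Db(\cY)$ for every orbifold $\cY$ proper (not necessarily flat) over $B$, and is closed under gluing along functors and under passing to admissible subcategories. A \emph{smooth model} of a $U$-linear category is a geometric category $\cC$, smooth and proper over $B$, whose restriction $\cC_U$ is equivalent to the given category.
\end{definition}

\begin{definition}\label{def:tyurin}
A \emph{Tyurin degeneration} is an orbifold $\cX$, flat and proper over $B$ and smooth over $U$, whose central fiber is the sum $X=X_1+X_2$ of two smooth, possibly disconnected, divisors meeting transversely along $Z$. We call it \emph{unramified} if the restriction map
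\begin{equation*}
\delta_V\colon \rK_0(V\times X_1)\oplus\rK_0(V\times X_2)\lra\rK_0(V\times Z)
\end{equation*}
is surjective for every proper orbifold $V$.
\end{definition}

No condition on the canonical class is imposed. Composing correspondences, one sees that $\cX$ is unramified as soon as the single class $[\cO_\Delta]\in\rK_0(Z\times Z)$ lies in the image of $\delta_Z$. The name comes from the following comparison. For a Tyurin degeneration of varieties, the monodromy on rational cohomology is trivial if and only if $\rH^\bullet(X_1)\oplus\rH^\bullet(X_2)\to\rH^\bullet(Z)$ is surjective \cite{St}. Our condition is the same one with cohomology replaced by integral K-theory.

\begin{theorem}\label{thm:main}
For a Tyurin degeneration $\cX\to B$ the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The degeneration is unramified.
\item After a base change there is a smooth model of a category of the form
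\begin{equation*}
\big\langle \Db(\cX_{U'}),\ \Db(Z\times U'),\ \dots,\ \Db(Z\times U')\big\rangle .
\end{equation*}
\item After a base change $\Db(\cX_{U'})$ is an admissible subcategory of some category that has a smooth model.
\end{enumerate}
In \textup{(b)} one can take the base change $t=s^m$ with any $m\ge\max(2,\dim X)$.
\end{theorem}

We say that $Z$ is \emph{of Tate type} if $[\cO_\Delta]$ lies in the image of $\rK_0(Z)\otimes\rK_0(Z)$. This holds, for instance, if $Z$ has a full exceptional collection. In this case the constant components can be removed.

\begin{theorem}\label{thm:tate}
Let $\cX\to B$ be a Tyurin degeneration with $Z$ of Tate type. Then $\Db(\cX_{U'})$ itself has a smooth model after some base change if and only if $\rK_0(X_1)\oplus\rK_0(X_2)\to\rK_0(Z)$ is surjective.
\end{theorem}

The removal is an instance of a general cancellation theorem. We write $\chi(x',x)$ for the rank of the perfect complex $\Hom(x',x)$.

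\begin{theorem}\label{thm:cancel}
Assume that a $U$-linear category $\langle\cC,E_1,\dots,E_r\rangle$, with $E_i$ exceptional over $U$, has a smooth model, and that $\chi(x',x)=1$ for some $x,x'\in\cC$. Then $\cC$ has a smooth model.
\end{theorem}

After a base change and a blowup, Theorem~\ref{thm:main} also covers all smoothings with Morse--Bott singularities or with isolated weighted homogeneous singularities. In Section~\ref{sec:examples} we make the criterion explicit for surfaces. We find there a family of Enriques surfaces with trivial monodromy for which (c) fails, so integral coefficients are essential. We also show that the Kuznetsov components of cubic threefolds have a smooth and proper limit at the chordal cubic.

Let us describe the proofs. Instead of looking for an absorbing subcategory of $\Db(\cX)$, we look for a functor to $\Db(\cX)$ that is an equivalence only on singularity categories. In Section~\ref{sec:absorption} we show that if the failure of full faithfulness of a functor factors through a category $\cE$, then it can be corrected by gluing two copies of $\cE$ to the target. In Section~\ref{sec:tyurin} we construct the functor from the K-theoretic hypothesis, and use the Galois group of the base change to factor its defect through constant families. The converse is proved with a version of Hochster's theta pairing \cite{Ho}. In Section~\ref{sec:cancel} we apply the same correction with a smooth category $\cE$ that vanishes over $U$.

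The correction is an analogue of Heller's lemma on stable isomorphisms of modules \cite{He}, and its second step generalizes the exotic exceptional object of \cite{AK}. The use of Thomason's theorem to convert identities in $\rK_0$ into embeddings of categories follows Efimov \cite{Ef}.

\begin{remark}
We do not treat semistable degenerations with triple points, and we do not know whether the constant components can be removed when $Z$ is not of Tate type. The necessity of our condition is proved only for geometric categories. The models we construct depend on choices, and we make no claim about their Serre functors.
\end{remark}

\subsubsection*{Notation}
An \emph{orbifold} is a smooth separated Deligne--Mumford quotient stack with quasiprojective coarse space. Its closed substacks have the resolution property \cite{Kre} and cohomological dimension at most their dimension. Categories are small, idempotent complete, pretriangulated dg-categories. Categories and functors are $R$-linear unless stated otherwise, all operations are derived, and $\Hom$ is the complex of morphisms. We write $\Phi^L,\Phi^R$ for the adjoints of $\Phi$, and set $\Fib=\Cone[-1]$ and $\rG_0(Y)=\rK_0(\Db(Y))$. A category, an object or a functor is \emph{vertical} if it vanishes over $U$.

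By \emph{Thomason's theorem} \cite[Theorem~2.1]{Th} we mean the following: if a triangulated subcategory $\cT'\subset\cT$ is dense, that is, generates $\cT$ up to direct summands, then it contains every object whose class lies in the image of $\rK_0(\cT')$.

\section{Stable absorption}\label{sec:absorption}

In this section we collect the basic properties of geometric categories and explain how to make a functor fully faithful by enlarging its target.

\subsection{Geometric categories}

The \emph{gluing} $\Gl(\lambda)$ along a functor $\lambda\colon\cA_1\to\cA_2$ is the category of triples $(a_1,a_2,\lambda a_1\to a_2)$, with
\begin{equation}\label{eq:hom}
\Hom\big((a_1,a_2),(a_1',a_2')\big)=\Hom(a_1,a_1')\times_{\Hom(\lambda a_1,a_2')}\Hom(a_2,a_2');
\end{equation}
see \cite[Section~4]{KL}. It has a semiorthogonal decomposition $\langle\cA_1,\cA_2\rangle$. If $\lambda^R$ exists, the \emph{component functors} $p_i\colon\Gl(\lambda)\to\cA_i$ have adjoints
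\begin{equation}\label{eq:adj}
p_1^La=(a,\lambda a),\qquad p_1^Ra=(a,0),\qquad p_2^La=(0,a),\qquad p_2^Ra=(\lambda^Ra,a),
\end{equation}
and there is a distinguished triangle
\begin{equation}\label{eq:tri}
p_2^Lp_2\lra\id\lra p_1^Rp_1 .
\end{equation}

\begin{lemma}\label{lem:adjoints}
Geometric categories are proper over $B$, and every functor between them has both adjoints.
\end{lemma}

\begin{proof}
Properness is clear. It suffices to show that every covariant or contravariant functor from a geometric category to $\Dp(R)$ is representable. This property passes to admissible subcategories, and by \eqref{eq:adj} and \eqref{eq:tri} to gluings.

For an orbifold we have $\Db(\cY)=\Dp(A)$, where the dg $R$-algebra $A$ is smooth over $\CC$ \cite{BLS}. Let $M$ be an $A$-module that is perfect over $R$. Since $A\otimes_\CC R$ is smooth over $R$, the module $M$ is perfect over $A\otimes_\CC R$. Hence $M\otimes_{A\otimes_\CC R}A$ is perfect over $A$, and $M$ is a retract of it.
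\end{proof}

A functor $\cA\to\cB$ is \emph{perfect} if it lies in the thick subcategory $\cA^\op\otimes_R\cB$ of $\Fun(\cA,\cB)$ generated by the functors $\Hom(a,-)\otimes b$. Perfect functors between geometric categories form a two-sided ideal. A proper category is smooth over $B$ if and only if its identity is perfect. In particular, gluings and admissible subcategories of smooth geometric categories are smooth. For orbifolds, functors are given by kernels on the derived fiber product over $B$, and perfect functors correspond to perfect kernels \cite{BFN}.

\begin{lemma}\label{lem:extend}
Let $\cX$ be an orbifold, flat and proper over $B$ and smooth over $U$, and let $\cC$ be a smooth geometric category. Then every functor $\Db(\cX_U)\to\cC_U$ extends to a functor $\Db(\cX)\to\cC$. In particular, every object of $\cC_U$ extends to $\cC$.
\end{lemma}

\begin{proof}
All functors $\Db(\cX)\to\cC$ are perfect, so morphisms between them commute with inverting $t$. Hence the functors that extend form a triangulated subcategory. By induction on the construction of $\cC$, its identity is an iterated extension of compositions $\cC\to\Db(\cY)\to\cC$ with $\cY$ an orbifold. So it is enough to extend functors $\Db(\cX_U)\to\Db(\cY_U)$. Such a functor has a perfect kernel, and any extension of the kernel to $\Db(\cX\times_B\cY)$ will do. For the last claim take $\cX=B$.
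\end{proof}

\subsection{Correcting a functor}

All categories in this subsection are geometric.

\begin{lemma}\label{lem:cone}
Let $\Phi_i=g_if_i\colon\cA\to\cE_i\to\cB$, $i=1,2$. Then the fiber of any morphism $\Phi_1\to\Phi_2$ factors through $\Gl(g_2^Lg_1)=\langle\cE_1,\cE_2\rangle$.
\end{lemma}

\begin{proof}
Objects of this gluing are triples $(e_1,e_2,g_1e_1\to g_2e_2)$. The required functors are $a\mapsto(f_1a,f_2a,\Phi_1a\to\Phi_2a)$ and $\Fib(g_1p_1\to g_2p_2)$.
\end{proof}

The \emph{defect} of a functor $F\colon\cT\to\cA$ is the endofunctor $C_F=\Cone(\id\to F^RF)$ of $\cT$.

\begin{lemma}\label{lem:step1}
Assume that $C_F=gf$ factors through $\cE$, and set $\cD_1=\Gl(g^LF^R)=\langle\cA,\cE\rangle$. Then there is a morphism $\alpha\colon H\to F_1$ of functors $\cT\to\cD_1$ such that $p_1F_1=F$, the morphism $p_1\alpha$ is invertible, and $\alpha$ induces isomorphisms
\begin{equation}\label{eq:pair}
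\Hom(b,b')\xrightarrow{\ \sim\ }\Hom(Hb,F_1b')\qquad\text{for all } b,b'\in\cT .
\end{equation}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:cone} applied to $F^RF\to gf$ gives $F_1=(F,f)$ and $G\colon\cD_1\to\cT$ with $GF_1\cong\id$. Let $H=G^L$, and let $\alpha$ be adjoint to this isomorphism. Then \eqref{eq:pair} holds. Since $Gp_1^R=F^R$, the map
\begin{equation*}
\Hom(Fb,a)=\Hom(F_1b,p_1^Ra)\xrightarrow{\ \alpha\ }\Hom(Hb,p_1^Ra)=\Hom(b,F^Ra)
\end{equation*}
is the adjunction isomorphism. Hence $p_1\alpha$ is invertible.
\end{proof}

\begin{lemma}\label{lem:step2}
Let $\alpha\colon H\to F_1$ satisfy \eqref{eq:pair}, and assume that $\Cone(\alpha)=cf$ for some functors $f\colon\cT\to\cE'$ and $c\colon\cE'\to\cD_1$. Set
\begin{equation*}
\gamma=\Fib\big(F_1f^R\to cff^R\to c\big)\colon\cE'\lra\cD_1 .
\end{equation*}
Then there is a fully faithful functor $F'\colon\cT\to\Gl(\gamma^L)=\langle\cD_1,\cE'\rangle$ with components $H$ and $f$.
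\end{lemma}

\begin{proof}
By the triangle identity, the composition $F_1\to F_1f^Rf\to cf$ is the canonical map to $\Cone(\alpha)$. Passing to fibers, we get an isomorphism $H\cong F_1\times_{F_1f^Rf}\gamma f$. The projection $H\to\gamma f$ defines $F'$. Consider the commutative diagram
\begin{equation*}
\begin{CD}
\Hom(b,b') @>>> \Hom(Hb,Hb') @>>> \Hom(Hb,F_1b')\\
@VVV @VVV @VVV\\
\Hom(fb,fb') @>>> \Hom(Hb,\gamma fb') @>>> \Hom(Hb,F_1f^Rfb').
\end{CD}
\end{equation*}
The right square is Cartesian. Both horizontal compositions are isomorphisms, by \eqref{eq:pair} for the pairs $(b,b')$ and $(b,f^Rfb')$. So the left square is Cartesian, and by \eqref{eq:hom} this says that $F'$ is fully faithful.
\end{proof}

We say that $F\colon\cT\to\cA$ \emph{covers the singularities} of $\cA$ if $\id_\cA$ lies in the thick subcategory generated by perfect functors and functors of the form $F\circ G$.

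\begin{theorem}\label{thm:absorb}
Assume that the defect of $F\colon\cT\to\cA$ factors through a smooth category $\cE$. Then there are a geometric category $\cD=\langle\cA,\cE,\cE\rangle$ and a fully faithful functor $F'\colon\cT\to\cD$ whose component in $\cA$ is $F$. If $F$ covers the singularities of $\cA$, then $\cC=F'(\cT)^\perp$ is a smooth geometric category.
\end{theorem}

\begin{proof}
In Lemma~\ref{lem:step1} the cone of $\alpha$ takes values in $\cE$, so Lemma~\ref{lem:step2} applies with $\cE'=\cE$. This gives $\cD$ and $F'$. By Lemma~\ref{lem:adjoints} the subcategory $F'(\cT)$ is admissible. Its orthogonal $\cC$ is admissible too, since it inherits from $\cD$ the representability property used in that lemma.

Let $p\colon\cD\to\cA$ be the component functor, $j\colon\cC\to\cD$ the inclusion, and $\pi=j^L$. By \eqref{eq:tri} the cone of $\id\to p^Rp$ is perfect. Since $\pi F'=0$, the functor $\pi p^RF=\pi p^RpF'$ is perfect. So $\pi p^R\Phi$ is perfect whenever $\Phi$ is perfect or of the form $FG$, and hence also for $\Phi=\id_\cA$. Therefore $\pi p^Rpj$ is perfect, and so is $\pi j=\id_\cC$.
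\end{proof}

\section{Tyurin degenerations}\label{sec:tyurin}

In this section we prove Theorem~\ref{thm:main}. We denote by $N$ the normal bundle of $Z$ in $X_1$; its normal bundle in $X_2$ is $N^{-1}$.

\subsection{Base change}

Let $B'\to B$ have ramification index $m$ at $o'$, and let $s$ generate the ideal of $o'$. Then $\cX\times_BB'$ has transverse $\mathrm A_{m-1}$-singularities along $Z$. Let $\cX'$ be its minimal resolution. The central fiber is a reduced chain
\begin{equation*}
X'=W_0\cup W_1\cup\dots\cup W_m,\qquad W_0=X_1,\quad W_m=X_2,\qquad Z_j=W_{j-1}\cap W_j\cong Z .
\end{equation*}
For $0<j<m$ the map $\rho\colon W_j\to Z$ is a $\PP^1$-bundle with disjoint sections $Z_j$ and $Z_{j+1}$, whose normal bundles are $N^{-1}$ and $N$. Grouping the components by parity, we see that $\cX'$ is a Tyurin degeneration with double locus $\bZ=Z_1\sqcup\dots\sqcup Z_m$.

\begin{lemma}\label{lem:basechange}
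The degeneration $\cX'$ is unramified if and only if $\cX$ is.
\end{lemma}

\begin{proof}
For $0<j<m$ the group $\rK_0(V\times W_j)$ is generated by the classes $\rho^*\eta$ and $\rho^*\eta\otimes\cO(Z_j)$. The alternating sum identifies the quotient of $\rK_0(V\times\bZ)$ by the restrictions of the classes of the first kind with $\rK_0(V\times Z)$. The classes of the second kind give multiples of $1-[N^{-1}]$. These already come from $V\times X_1$, namely from classes supported on $V\times Z$. So the maps $\delta_V$ for $\cX$ and $\cX'$ have the same cokernel.
\end{proof}

\subsection{Singularity categories}\label{ss:sg}

Let $Y$ be a Cartier divisor in an orbifold, with normal bundle $\cN$, and let $\Dsg(Y)=\Db(Y)/\Dp(Y)$. Every $M\in\Db(Y)$ has a natural morphism $u\colon M\to M\otimes\cN^{-1}[2]$ with perfect cone. Any morphism from a perfect complex to $M$ is killed by a power of $u$, because the cohomological dimension is finite. Therefore morphisms in $\Dsg(Y)$ are computed by the hypercohomology of
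\begin{equation*}
\cHom_\sg(M,M')=\operatorname{colim}_n\cHom\big(M,M'\otimes\cN^{-n}[2n]\big).
\end{equation*}
This complex is supported on the locus where neither $M$ nor $M'$ is perfect. We use two consequences, \textit{cf.}~\cite{Or}.

First, let $\operatorname{Sing}(Y)$ be a disjoint union of closed subsets $\Sigma_j$. Then every object of the idempotent completion of $\Dsg(Y)$ splits naturally as $M=\bigoplus e_jM$, and $e_jM=0$ if $M$ is perfect near $\Sigma_j$.

Second, let $M$ be perfect away from the zero locus of a section $x$ of a line bundle $L$. Then $x^n\colon M\to M\otimes L^n$ vanishes in $\Dsg(Y)$ for $n\gg0$. Hence $M$ lies in the thick subcategory generated by perfect complexes and twists of $M\otimes\Cone(x)$ by powers of $L$.

\subsection{The absorbing functor}

Assume that $\cX$ is unramified. Fix $m\ge\max(2,\dim X)$, and let $B'$ be given by $s^m=t$. Until the end of Section~\ref{ss:defect} we work over $B'$. The group $\mu_m$ acts on $\cX'$ over $\cX$, and we let it act trivially on $Z$.

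For $j<m$ let $\Psi_j\colon\Db(Z\times Z)\to\Db(Z\times X')$ be the pullback to $Z\times W_j$ followed by the pushforward. Set $\Psi_m=\Psi_{m-1}$ and $\Gamma_j=\Psi_j(\cO_\Delta)$. These objects are naturally $\mu_m$-equivariant. We apply Section~\ref{ss:sg} to $Y=[(Z\times X')/\mu_m]$, with $\Sigma_j$ the image of $Z\times Z_j$.

\begin{lemma}\label{lem:kernel}
For $1\le j\le m$ there is an object $K_j\in\Db(Y)$ that is isomorphic to $e_j\Gamma_j$ in the idempotent completion of $\Dsg(Y)$.
\end{lemma}

\begin{proof}
By the symmetry of the chain we may assume $j<m$. Choose $\xi_i\in\Db(Z\times X_i)$ whose restrictions $\eta_i$ to $Z\times Z$ satisfy $[\eta_1]+[\eta_2]=[\cO_\Delta]$. The morphism $\cX'\to\cX$ retracts $W_0\cup\dots\cup W_j$ onto $X_1$ and $W_j\cup\dots\cup W_m$ onto $X_2$. Let $M_1$ and $M_2$ be the corresponding pullbacks of $\xi_1$ and $\xi_2$, viewed as objects of $\Db(Y)$.

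The object $M_2$ is perfect away from $\Sigma_j$, and the restriction $M_2\to\Psi_j(\eta_2)$ is an isomorphism near $\Sigma_j$. So $M_2\cong e_j\Psi_j(\eta_2)$. The object $M_1'=\Cone(M_1\to\Psi_j(\eta_1))$ is also perfect away from $\Sigma_j$, while $M_1$ is perfect near $\Sigma_j$. So $M_1'\cong e_j\Psi_j(\eta_1)$. Thus $[e_j\Gamma_j]=[M_1']+[M_2]$, and Thomason's theorem applies.
\end{proof}

Together the $K_j$ form a kernel on $\bZ\times X'=\bZ\times_{B'}\cX'$. It defines a $\mu_m$-equivariant functor
\begin{equation*}
F\colon\cT=\Db(\bZ)\lra\cA=\Db(\cX').
\end{equation*}

\begin{lemma}\label{lem:covers}
The functor $F$ covers the singularities of $\cA$.
\end{lemma}

\begin{proof}
The kernel $\cO_\Delta$ of $\id_\cA$ lives on the divisor $\cX'\times_{B'}\cX'\subset\cX'\times\cX'$, and it is perfect away from the preimage of $\bZ$ under the second projection. The locus $\bZ$ is cut out by the equations of the even and the odd part of $X'$. Applying the second observation of Section~\ref{ss:sg} to these two equations, we see that $\id_\cA$ lies in the thick subcategory generated by perfect functors and functors $\iota_*\circ G$, where $\iota\colon\bZ\to\cX'$ is the embedding.

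The kernel of $\iota_*$ on the component $Z_j$ is the cone of $\Gamma_j(-Z_j)\to\Gamma_j$. On the $\PP^1$-bundle used to define $\Gamma_j$ we have $\cO(-Z_j)\cong\rho^*N^{\pm1}(-Z_{j'})$, where $Z_{j'}$ is the other section. Hence $e_j\Gamma_j(-Z_j)\cong N^{\pm1}\otimes e_j\Gamma_j$, with $N$ pulled back from the first factor. So in $\Dsg(Z\times X')$ the kernel of $\iota_*$ is a cone of a morphism $N^{\pm1}\otimes K_j\to K_j$. The lemma follows.
\end{proof}

\subsection{The defect}\label{ss:defect}

The next lemma is a form of Kn\"orrer periodicity. We write $o'\times_{B'}o'=\Spec\CC[\epsilon]$, where $\deg\epsilon=-1$ and $\epsilon^2=0$. Then $\Ext^\bullet_{\CC[\epsilon]}(\CC,\CC)=\CC[u]$ with $\deg u=2$.

\begin{lemma}\label{lem:perfect}
The defect $C_F$ is perfect.
\end{lemma}

\begin{proof}
For a geometric category $\cB$ let $\cB_\sg$ be the quotient of $\Fun(\Db(o'),\cB)$ by the perfect functors. Functors act on these quotients by composition. This action preserves adjunctions and commutes with the operator $u$, which comes from the source $\Db(o')$.

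We have $\cA_\sg=\Dsg(X')$, with $u$ as in Section~\ref{ss:sg}. The category $\cT_\sg$ is the singularity category of $\bZ\times\Spec\CC[\epsilon]$. It is generated by vector bundles $a,b$ on $\bZ$, with graded morphism spaces $\Ext^\bullet_\bZ(a,b)[u^{\pm1}]$.

We claim that $\cT_\sg\to\cA_\sg$ is fully faithful. Perfect kernels on $Z\times X'$ take values in $\Dp(X')$, and Fourier--Mukai functors are local over $X'$. So by Lemma~\ref{lem:kernel} the restriction of our functor to $\Db(Z_j)$ is isomorphic to $e_j\rho^*$. Images of different components are therefore orthogonal. For bundles $a,b$ on $Z_j$, the map on morphisms is the hypercohomology of the $u$-linear morphism
\begin{equation*}
\cHom_Z(a,b)[u^{\pm1}]\lra\cHom_\sg(\rho^*a,\rho^*b)\big|_{Z_j}
\end{equation*}
of complexes of \'etale sheaves of vector spaces on $Z_j$. Locally $s=xy$ and the $\PP^1$-bundle is $W=\{x=0\}$. The periodic resolution of $\cO_W$ over $\cO_{X'}$ shows that its local $\Ext$-algebra is $\cO_W[u]/(yu)$, which becomes $\cO_{Z_j}[u^{\pm1}]$ after inverting $u$. So the morphism is a quasi-isomorphism, and the claim is proved.

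Consequently $C_F$ acts by zero on $\cT_\sg$; that is, $C_F\circ b$ is perfect for each $b\colon\Db(o')\to\cT$. Since $\bZ$ is smooth and proper over $\CC$, the identity of $\cT$ lies in the thick subcategory generated by functors that factor through $\Db(o')$. Hence $C_F$ is perfect.
\end{proof}

The kernel of $C_F$ is thus a perfect complex on $\bZ\times\bZ\times\Spec\CC[\epsilon]$. In general such a complex is only a direct summand of an iterated extension of pullbacks from $\bZ\times\bZ$. The action of $\mu_m$ lets us avoid direct summands.

\begin{lemma}\label{lem:weights}
Let $V$ be a proper orbifold with $\dim V<2m$. Let $\mu_m$ act trivially on $V$ and with weight one on $\epsilon$. If a perfect complex $M$ on $V\times\Spec\CC[\epsilon]$ has an equivariant structure, then it lies in the triangulated subcategory generated by the objects $G\otimes\CC[\epsilon]$, $G\in\Db(V)$.
\end{lemma}

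\begin{proof}
By Koszul duality \cite[Proposition~2.2]{KS}, the functor $M\mapsto M\otimes_{\CC[\epsilon]}\CC$ is a fully faithful functor from perfect complexes to $\CC[u]$-modules in $\Db(V)$. It takes $G\otimes\CC[\epsilon]$ to $G$ with $u=0$; we call such modules trivial. Since $\CC[u]$ is a free algebra, a module is determined by the morphism $u$, and a morphism commuting with $u$ up to homotopy lifts to a morphism of modules. The same holds for graded modules.

An equivariant $M$ gives a $\ZZ/m$-graded module, with $u\colon G_i\to G_{i+1}[2]$. If one of these $m$ arrows vanishes, the module is an iterated extension of the trivial modules $G_i$. We reduce to this case.

For an object $H$ with a morphism $v\colon H\to H[2m]$, let $I(H,v)$ be the graded module with components $H[-2i]$, $0\le i<m$, whose last arrow is $v$ and whose other arrows are identities. The functor $I$ is exact. The morphism $I(G_0,u^m)\to G$ is invertible in degree $0$, so its cone has a vanishing arrow. The modules $I(H,0)$ have one as well. It remains to show that any pair $(H,v)$ is an iterated extension of pairs with $v=0$.

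Represent $H$ by a bounded complex of vector bundles with top term $H^n$. We have $\Ext^{2m}(H^n[-n],H)=0$, because $2m>\dim V$. So the inclusion of the top term lifts to a morphism $(H^n[-n],0)\to(H,v)$. Its cone is represented by a shorter complex, and we conclude by induction.
\end{proof}

\begin{proposition}\label{prop:existence}
If $\cX$ is unramified, there is a smooth geometric category $\cC$ over $B'$ with $\cC_{U'}=\langle\Db(\cX_{U'}),\cE_{U'},\cE_{U'}\rangle$, where $\cE$ is an iterated gluing of copies of $\Db(Z\times B')$. If $Z$ is of Tate type, one can use copies of $\Db(B')$ instead.
\end{proposition}

\begin{proof}
The functor $F$ is obtained by base change from a functor linear over $[B'/\mu_m]$, hence so are $F^R$ and $C_F$. Thus the kernel of $C_F$ is equivariant. We have $\dim(\bZ\times\bZ)<2m$. By Lemmas~\ref{lem:perfect} and~\ref{lem:weights}, $C_F$ is an iterated extension of functors with kernels $G\otimes\CC[\epsilon]$. Such a functor is the composition
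\begin{equation*}
\Db(\bZ)\xrightarrow{\ i_*\ }\Db(\bZ\times B')\xrightarrow{\ i^*\ }\Db(\bZ)\xrightarrow{\ \Phi_G\ }\Db(\bZ),
\end{equation*}
where $i$ is the embedding of the central fiber. By Lemma~\ref{lem:cone} the defect factors through a category $\cE$ as in the statement.

If $Z$ is of Tate type, external products generate $\rK_0(\bZ\times\bZ)$. By Thomason's theorem we may then assume that each $G$ is an external product, and the corresponding functor factors through $\Db(B')$.

Now apply Theorem~\ref{thm:absorb} and Lemma~\ref{lem:covers}. Since $\cT$ is vertical, $\cC_{U'}=\cD_{U'}$.
\end{proof}

\subsection{The obstruction}

We return to an arbitrary Tyurin degeneration over $B$.

\begin{proposition}\label{prop:obstruction}
If $\Db(\cX_U)$ is an admissible subcategory of a category with a smooth model $\cC$, then $\cX$ is unramified.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:extend} the embedding extends to a functor $\Phi\colon\Db(\cX)\to\cC$. Since $\cC$ is smooth, $\Phi^R\Phi$ has a perfect kernel $P$ on $Y=\cX\times_B\cX$. It agrees with $\cO_\Delta$ over $U$. By the localization sequence,
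\begin{equation}\label{eq:diag}
[\cO_\Delta]=[P]+\sum_{a,b\in\{1,2\}}\xi_{ab}\quad\text{in }\rG_0(Y),\qquad \xi_{ab}\in\rK_0(X_a\times X_b).
\end{equation}

Let $L=\cO(X_1)$, and let $x_1,x_2$ be equations of $X_1,X_2$ with $x_1x_2=t$. Then $\KK=(\cO\xrightarrow{x_1}L\xrightarrow{x_2}\cO)$ is a matrix factorization of $t$, locally contractible away from $Z$. The product $\KK\boxtimes\KK^\vee$ is a matrix factorization of $t\otimes1-1\otimes t$, which is an equation of $Y$ near $X\times X$. So it restricts to an acyclic $2$-periodic complex $\KK_Y$ of vector bundles on $Y$, locally contractible away from $Z\times Z$. By d\'evissage, the formula
\begin{equation*}
\theta(M)=[\cH^0(\KK_Y\otimes M)]-[\cH^1(\KK_Y\otimes M)]
\end{equation*}
defines a homomorphism $\theta\colon\rG_0(Y)\to\rK_0(Z\times Z)$. We evaluate it on \eqref{eq:diag}.

We have $\theta(P)=0$, since $\KK_Y$ is acyclic and $P$ is perfect. The complex $\KK\otimes\KK^\vee$ on $\cX$ has cohomology $\cO_Z$ in even degrees and zero in odd degrees, so $\theta(\cO_\Delta)$ is the class of the diagonal of $Z$. Finally, the cohomology of $\KK|_{X_1}$ is $\cO_Z$ in even degrees, and that of $\KK|_{X_2}$ is $L|_Z$ in odd degrees. The case of $\KK^\vee$ is similar. Hence $\theta(\xi_{ab})$ is, up to sign, the restriction to $Z\times Z$ of a twist of $\xi_{ab}$ by a line bundle. This restriction factors through $Z\times X_b$, so it lies in the image of $\delta_Z$. Thus the class of the diagonal lies in the image of $\delta_Z$.
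\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
Proposition~\ref{prop:existence} gives (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is trivial. For (c)$\Rightarrow$(a), apply Proposition~\ref{prop:obstruction} to $\cX'$ and use Lemma~\ref{lem:basechange}.
\end{proof}

\section{Cancellation of exceptional objects}\label{sec:cancel}

In this section we prove Theorems~\ref{thm:cancel} and~\ref{thm:tate}. To apply Theorem~\ref{thm:absorb} without changing anything over $U$, we need a smooth vertical category.

\subsection{A smooth vertical category}

\begin{proposition}\label{prop:vertical}
There is a nonzero smooth geometric category $\cP$ with $\cP_U=0$.
\end{proposition}

\begin{proof}
We construct a fully faithful functor between smooth geometric categories that is an equivalence over $U$ but is not essentially surjective. The orthogonal of its image is then the required category.

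\smallskip\emph{Step 1: a functor that misses many objects.}
By \cite{Kr}, the blowup $S$ of $\PP^2$ at ten general points has a nonfull exceptional collection whose classes form a basis of $\rK_0(S)$. Let $\cK\neq0$ be its orthogonal. Since $S$ also has a full exceptional collection, additivity gives
\begin{equation}\label{eq:phantom}
\rK_0(\cK^\op\otimes_\CC\cM)=0\qquad\text{for every category }\cM .
\end{equation}
Let $\FF\to B$ be a smooth family of quadric surfaces specializing at $o$ to the Hirzebruch surface $\FF_2$. Let $\omega$ be its relative canonical bundle and $D\subset\FF_2$ the $(-2)$-curve. Set
\begin{equation*}
\cA=\Db(\FF\times\PP^1)\otimes_\CC\cK .
\end{equation*}
This is a smooth geometric category. For any $\cM$ we have $\Fun(\cA,\cM)=\cA^\op\otimes_R\cM$, and this category has trivial $\rK_0$ by \eqref{eq:phantom}.

Choose distinct points $z_1,z_2,\ldots\in\PP^1$ and consider the classes of objects
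\begin{equation*}
\{\omega^n\}_{n\in\ZZ}\boxtimes\Db(\PP^1)\boxtimes\cK\quad(i=0),\qquad\cO_D(-1)\boxtimes\cO_{z_i}\boxtimes\cK\quad(i\ge1).
\end{equation*}
Since $\omega|_D$ is trivial, they are pairwise orthogonal and invariant under the relative Serre functor. For Serre-invariant classes the left and right orthogonals agree. Let $\cQ_i$ be the double orthogonal of the $i$-th class. The $\cQ_i$ are still pairwise orthogonal. Since $\omega^{-1}$ is ample over $U$, we have $(\cQ_0)_U=\cA_U$, and so $\cQ_i$ is vertical for $i\ge1$.

The image of $\cA^\op\otimes_R\cQ_0$ in $\Fun(\cA_U,\cA_U)$ is a dense triangulated subcategory. By \eqref{eq:phantom} and Thomason's theorem there is a functor $F\colon\cA\to\cA$ with values in $\cQ_0$ and with $F_U\cong\id$.

\smallskip\emph{Step 2: markings.}
A \emph{marking} of a smooth geometric category is a Serre-invariant class of objects. A functor between marked categories is \emph{marked} if it kills the marking of the source and its image is orthogonal to the marking of the target. Compositions, cones and adjoints of marked functors are marked.

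Let $\lambda$ be marked. By \eqref{eq:adj} we have $p_i^Ln=p_i^Rn$ for every $n$ in the marking of the $i$-th component of $\Gl(\lambda)$. These objects form a Serre-invariant class, and we mark $\Gl(\lambda)$ by it. A functor to $\Gl(\lambda)$ is marked if its components are, and $gp_i$ is marked if $g$ is. Therefore the constructions of Lemmas~\ref{lem:cone}, \ref{lem:step1} and~\ref{lem:step2} produce marked functors from marked functors.

Let $\cT$ be $\cA$ with the empty marking, and let $\cA_i$ be $\cA$ marked by $\cQ_i^\perp$. Then $F\colon\cT\to\cA_0$ is marked. For a finite set $I$ of indices, an \emph{$I$-gluing} is a marked category obtained from the $\cA_i$, $i\in I$, each used once, by successive gluings along marked functors.

We claim that every vertical marked functor $\cT\to\cD$ factors, by marked functors, through an $I$-gluing with $I$ disjoint from any given finite set. The vertical marked functors form the category $\cA^\op\otimes_R\cM$, where $\cM\subset\cD$ consists of the vertical objects orthogonal to the marking. By Lemma~\ref{lem:cone}, those for which the claim holds form a triangulated subcategory. Fix $0\ne\kappa\in\cK$ and set $a_i=\cO_D(-1)\boxtimes\cO_{z_i}\boxtimes\kappa$. The complex $V=\Hom(a_i,a_i)$ is nonzero, vertical and independent of $i$. For $d\in\cM$ the functor $\Hom(b,-)\otimes V\otimes d$ factors through each $\cA_i$, $i\ge1$, as the composition of the marked functors $\Hom(b,-)\otimes a_i$ and $\Hom(a_i,-)\otimes d$. Since $V$ thickly generates the vertical perfect $R$-complexes, our subcategory is dense. The claim follows from \eqref{eq:phantom} and Thomason's theorem.

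\smallskip\emph{Step 3: a full embedding into a gluing.}
Use the claim to factor $C_F$ through an $I_1$-gluing with $0\notin I_1$, and apply Lemma~\ref{lem:step1}. The functor $\Cone(\alpha)$ is marked. Its components lie in the $\cQ_i$, $i\in I_1$, so it is vertical. Factor it through an $I_2$-gluing with new indices, and apply Lemma~\ref{lem:step2}. We get an $I$-gluing $\cG$, where $I=\{0\}\sqcup I_1\sqcup I_2$, and a marked fully faithful functor $F'\colon\cT\to\cG$.

Let $p_i\colon\cG\to\cA$, $i\in I$, now denote the component functors. They are jointly conservative, $p_ip_i^L=\id$, the functor $p_iF'$ takes values in $\cQ_i$, and $p_0F'=F$. For $n\in\cQ_i^\perp$ we have $p_i^Ln=p_i^Rn$, and all other components of this object vanish. So for $i\ne j$ the functor $M_{ji}=p_jp_i^L$ kills $\cQ_i^\perp$ and takes values in $\cQ_j$. In particular it is vertical, and $M_{lk}M_{ji}=0$ unless $k=j$. Moreover, $M_{ji}=0$ unless $\cA_i$ precedes $\cA_j$ in the decomposition of $\cG$. Hence $M=\bigoplus_{i\ne j}M_{ji}$ is a nilpotent vertical endofunctor of $\cA$.

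\smallskip\emph{Step 4: identifying the copies of $\cA$.}
Let $\cA'=\cG\times_{\cA^I}\cA$ be the category of pairs $(v,a)$ with isomorphisms $p_iv\cong a$ for all $i\in I$, and let $q\colon\cA'\to\cA$ be the projection. The category $\cA'$ is proper and $q$ is conservative.

Suppose that $v\in\cG$ comes with decompositions $p_jv=a\oplus m_j$, where $m_j\in\cQ_j$. Define
\begin{equation*}
\bar v=\Big(v\oplus\bigoplus_{j\ne l}p_j^Lm_l,\ \ a\oplus\bigoplus_lm_l\Big)\in\cA' .
\end{equation*}
For $w=(v',a')\in\cA'$ the complex $\Hom(\bar v,w)$ is the fiber of
\begin{multline*}
\Hom(v,v')\oplus\Hom(a,a')\oplus\bigoplus_{j\ne l}\Hom(m_l,a')\oplus\bigoplus_l\Hom(m_l,a')\\
\lra\bigoplus_j\Hom(a,a')\oplus\bigoplus_{j,l}\Hom(m_l,a').
\end{multline*}
The last two summands of the source map isomorphically onto the last summand of the target. Hence
\begin{equation}\label{eq:fold}
\Hom(\bar v,w)\cong\Hom(v,v')\times_{\Hom(a,a')^I}\Hom(a,a').
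\end{equation}

First take $v=\bigoplus_ip_i^La$. Then \eqref{eq:fold} equals $\Hom(a,a')$. So $q$ has a left adjoint, and $qq^L=\id\oplus M$. Let $\Theta=\Cone(q^Lq\to\id)$. Then $q\Theta\cong Mq[1]$, so $\Theta$ is nilpotent and vertical. It follows that $q$ is an equivalence over $U$, and that $\id_{\cA'}$ is an iterated extension of the perfect functors $q^LM^nq[n]$. Thus $\cA'$ is smooth. It is a full subcategory of the gluing of $\cG$ and $\cA$ along $\bigoplus p_i$. Being smooth and proper, it is admissible there, so it is geometric.

Now take $v=F'b$ and $a=0$, and set $\bar Fb=\bar v$. Since $F'$ is marked, \eqref{eq:fold} gives $\Hom(\bar Fb,\bar Fb')\cong\Hom(F'b,F'b')$. So $\bar F\colon\cA\to\cA'$ is fully faithful. The functor $q\bar F=\bigoplus p_iF'$ is the identity over $U$, so $\bar F_U$ is an equivalence. Finally, for $j\notin I$ the object $q^La_j$ is nonzero and left orthogonal to the image of $\bar F$.
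\end{proof}

\subsection{Proofs of the theorems}

The \emph{length} of a vertical perfect $R$-complex is the alternating sum of the lengths of its cohomology modules.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:cancel}}]
By induction we may assume $r=1$. Let $\cD$ be a smooth model of $\langle\cC,E\rangle$. Extend $E$, $x$, $x'$ to $\cD$ by Lemma~\ref{lem:extend}. The complex $\Cone(R\to\Hom(E,E))$ is vertical; let $\ell$ be its length. We cancel this number with the help of a second exceptional object.

Choose $w\in\cD$ of class $[x']+(1-\chi(x',E))[E]$. Since $\chi(E,x)=0$, we have $\chi(w,E)=\chi(w,x)=1$. Let $\cA=\langle E',\cD\rangle$ be the gluing of $\Db(B)$ and $\cD$ with $\Hom(E',d)=\Hom(w,d)$ for $d\in\cD$. Let $\cT$ be generated by an exceptional pair $(e_1,e_2)$ with $\Hom(e_1,e_2)=\Hom(E',E)$. There is a tautological functor $F_0\colon\cT\to\cA$ with $F_0e_1=E'$ and $F_0e_2=E$. It is fully faithful over $U$.

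The category of vertical endofunctors of $\cT$ has a semiorthogonal decomposition into four copies of the category of vertical perfect $R$-complexes. So the class of such a functor $C$ in the Grothendieck group of this category is determined by the lengths $c_{ij}$ of $\Hom(e_i,Ce_j)$. For the defect of $F_0$ we have $c_{22}=\ell$, and the other $c_{ij}$ vanish.

For $y_1,y_2\in\cA$ let $Y\colon\cT\to\cA$ take $e_i$ to $y_i\otimes R/t$ and act by zero on $\Hom(e_1,e_2)$. Replacing $F_0$ by $F_0\oplus Y$ adds to $c_{ij}$ the number
\begin{equation*}
d_{ij}=\chi(F_0e_i,y_j)-\chi(y_i,F_0e_j).
\end{equation*}
Put $\beta=\chi(x,E)$. For $[y_1]=[x]-[E]$ and $[y_2]=\beta[E]-[E']$ we find
\begin{equation*}
d_{11}=0-0,\qquad d_{12}=(\beta-1)-(\beta-1),\qquad d_{21}=(-1)-(-1),\qquad d_{22}=\beta-(\beta-1).
\end{equation*}
Multiplying both classes by $-\ell$, we get a functor $F=F_0\oplus Y$ that agrees with $F_0$ over $U$ and whose defect has class zero.

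By Lemma~\ref{lem:cone}, the endofunctors of $\cT$ that factor through smooth vertical geometric categories form a triangulated subcategory. By Proposition~\ref{prop:vertical} it contains $\Hom(e_i,-)\otimes V\otimes e_j$, where $V$ is the endomorphism complex of a nonzero object of $\cP$. So it is dense among vertical functors, and by Thomason's theorem it contains $C_F$.

Now Theorem~\ref{thm:absorb} applies with a vertical $\cE$; the covering condition holds because $\cA$ is smooth. Over $U$ the resulting smooth geometric category is the orthogonal to $E'$ and $E$ in $\langle E',\cC,E\rangle$. A mutation identifies it with $\cC$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:tate}}]
Since $Z$ is of Tate type, $\rK_0(V\times Z)$ is generated by external products for every $V$. So the condition of the theorem says that $\cX$ is unramified, and it is necessary by Theorem~\ref{thm:main}.

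Conversely, assume that it holds. After an \'etale base change $\cX\to B$ has a section $\sigma$, and $\chi(\cO,\sigma_*\cO)=1$. By Proposition~\ref{prop:existence}, a category $\langle\Db(\cX_{U'}),E_1,\dots,E_r\rangle$ has a smooth model. It remains to apply Theorem~\ref{thm:cancel}.
\end{proof}

\section{Examples}\label{sec:examples}

In this section we check the criterion in several situations.

\subsection{Surfaces}

\begin{proposition}\label{prop:surfaces}
Let $\cX$ be a Tyurin degeneration of surfaces, and assume that $\cX$ is a scheme. It is unramified if and only if the dual graph of $X$ has no cycles and $\Pic(X_1)\times\Pic(X_2)\to\Pic(Z)$ is a split surjection of group schemes.
\end{proposition}

\begin{proof}
Let $\cX$ be unramified. Taking ranks shows that the graph has no cycles. Taking determinants shows that the map of Picard groups is surjective. The determinant of a lift of the Poincar\'e bundle on $\Pic^0(Z)\times Z$ gives a section over $\Pic^0(Z)$, which is a homomorphism after a translation. It extends to $\Pic(Z)$ because the group of components is free.

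Conversely, assume the two conditions. By the first, the image of $\delta_V$ contains $\rK_0(V)\boxtimes[\cO_{Z'}]$ for every component $Z'$ of $Z$. Together with the second, this shows that it contains classes with arbitrary ranks and determinant. When $V$ is a point, these invariants determine the class, so $\delta_V$ is surjective. When $V=Z$, the classes with trivial rank and determinant are generated by the classes $[\cO_v]\boxtimes[\cO_z]$ of points, and these lie in the image by the previous case.
\end{proof}

\begin{example}
Enriques surfaces have a Tyurin degeneration in which $X_1$ is a Coble surface, $X_2=\PP^2$, and $Z\cong\PP^1$ is a member of $|-2K_{X_1}|$ and a conic in $X_2$; see \cite{Mo}. The monodromy on rational cohomology is trivial. However, all line bundles on $X_1$ and $X_2$ have even degree on $Z$. So no base change makes the derived category of this family a component of a category with a smooth model.
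\end{example}

\subsection{Hypersurface singularities}

Let $\cY$ be a smooth variety, projective and flat over $B$ and smooth over $U$. If $t$ is a Morse--Bott function on $\cY$, then the base change $t=s^2$ followed by the blowup of the critical locus is a Tyurin degeneration.

Now assume that the critical points $p$ are isolated. Assume also that at each of them, in suitable local parameters with positive weights, $t$ is the sum of a weighted homogeneous polynomial $g_p$ with an isolated critical point and terms of higher weight. Rescale the weights so that all $g_p$ have the same degree $d$. Make the base change $t=s^d$, give $s$ weight one, and take the stacky weighted blowup of the points $p$. The coordinate on the base becomes the product of the weighted coordinate $s$ and an equation of the exceptional divisor. So we get a Tyurin degeneration with
\begin{equation*}
X_2=\bigsqcup_p\big[(\{g_p=s^d\}\setminus0)/\Gm\big],\qquad Z=\bigsqcup_p\big[(C_p\setminus0)/\Gm\big],\qquad C_p=\{g_p=0\}.
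\end{equation*}
Theorem~\ref{thm:main} thus applies in both cases. Here is a class of singularities for which it gives a limit with no global assumption.

\begin{corollary}
Assume that each $g_p$ has the form $x^a+y^b+h(z)$, where $h$ is weighted homogeneous of degree $c$ and $a,b,c$ are pairwise coprime. Then condition \textup{(b)} of Theorem~\textup{\ref{thm:main}} holds.
\end{corollary}

For example, one can take $x^2+y^3+h$ with $h$ any smooth quintic form in any number of variables.

\begin{proof}
Fix $p$, and write $C=C_p$ and $Z_p$ for the corresponding part of $Z$. The normal bundle of $Z_p$ in $X_2$ is $\cO(1)$. So the image of $\delta_V$ contains $\rK_0(V)\boxtimes[\cO_{Z_p}]$ and all multiples of $1-[\cO(-1)]$. The quotient of $\rK_0(V\times Z_p)$ by these multiples is $\rG_0(V\times(C\setminus0))$. It is therefore enough to show that the cokernel $Q$ of $\rK_0(V)\to\rG_0(V\times C)$ vanishes.

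Let $\pi$ be the finite flat projection from $C$ to the affine space with coordinates $(y,z)$. For $\xi\in\rG_0(V\times C)$ we have $\pi^*\pi_*\xi=\sum_{\zeta\in\mu_a}\zeta^*\xi$, where $\zeta$ multiplies $x$. The left side comes from $\rK_0(V)$ by homotopy invariance. Since $a$ is prime to $bc$, each $\zeta$ acts as an element of $\Gm$, hence trivially on $\rG_0$. So $aQ=0$. In the same way $bQ=0$, and therefore $Q=0$.
\end{proof}

\subsection{The chordal cubic}

Let $\{f_0=0\}\subset\PP^4$ be the secant variety of a rational normal quartic $D$, and let $f_1$ be a general cubic form. For a smooth cubic threefold $Y$, the Kuznetsov component is $\langle\cO_Y,\cO_Y(1)\rangle^\perp\subset\Db(Y)$.

\begin{corollary}
After a base change, both the derived categories and the Kuznetsov components of the cubics $\{f_0+tf_1=0\}$ have smooth models at $t=0$.
\end{corollary}

\begin{proof}
The secant variety has transverse $\mathrm A_1$-singularities along $D$, and $f_1|_D$ has simple zeros. So the blowup of $\{f_0+s^2f_1=0\}$ along $D\times\{0\}$ is a Tyurin degeneration. Here $X_1$ is a $\PP^1$-bundle over $\operatorname{Sym}^2D=\PP^2$, the component $X_2$ is a quadric surface fibration over $D$, and $Z=D\times D$ is of Tate type.

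The group $\rK_0(Z)$ is generated by $\cO$, $\cO(1,1)$, $\cO(1,0)$ and the class of a point. The first two are pulled back from $\PP^2$, and the third from $D$. The last is the restriction of a line in a smooth fiber of $X_2\to D$. So the degeneration is unramified.

By Lemma~\ref{lem:basechange} we may first make a base change after which the family of smooth cubics contains a line. Its ideal sheaf $\mathcal I$ lies in the Kuznetsov component, and $\chi(\mathcal I[1],\mathcal I)=1$. Now apply Theorem~\ref{thm:tate} and then Theorem~\ref{thm:cancel}.
\end{proof}

\end{document}
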